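\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\X{{\mathbb X}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\fm{{\mathfrak m}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\coh{\operatorname{coh}}
\def\RG{{\mathbf R}\Gamma}
\def\Vb{V_{\bar 1}}
\def\vb{v_{\bar 1}}
\def\fl#1{\lfloor #1\rfloor}

\begin{document}

\title[Exceptional collections for $\varepsilon=-1$: a short proof]
{Exceptional collections of matrix factorizations for regular systems
of weights with $\varepsilon=-1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

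\begin{abstract}
Kajiura, Saito and Takahashi showed that the category of graded matrix
factorizations attached to a regular system of weights of genus zero with
$\varepsilon=-1$ has full strongly exceptional collections realizing two
explicit quivers with relations. We prove this directly from local duality
and the cohomology of line bundles on $\P^1$. The proof uses neither the
classification of the weight systems, nor Auslander--Reiten theory, nor
Orlov's semiorthogonal decomposition, nor the theory of weighted projective
lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Give the variables $x,y,z$ positive integer weights $a,b,c$ with no common
divisor, and let $h>a,b,c$. Following Saito \cite{Sa}, one says that
$W=(a,b,c;h)$ is a \emph{regular system of weights} if some weighted
homogeneous polynomial $f_W$ of degree $h$ has an isolated critical point at
the origin. Two integers attached to $W$ concern us: the smallest exponent
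$\varepsilon_W=a+b+c-h$, and the genus $a_0$, which counts the exponents
equal to zero (see subsection \ref{ssec:w}).

Saito asked for a root system attached to every such $W$, and Takahashi
\cite{Ta} suggested looking for it in the triangulated category $\T_W$ of
graded matrix factorizations of $f_W$. For $\varepsilon_W=1$ this is the
derived category of a Dynkin quiver \cite{KST1}. The conditions
$\varepsilon_W=-1$, $a_0=0$ single out twenty-two weight systems, among them
those of Arnold's fourteen exceptional unimodal singularities. For these,
Kajiura, Saito and Takahashi \cite[Theorem 5.8]{KST2} proved that $\T_W$ has
full strongly exceptional collections whose homomorphism algebras are given
by two quivers $\vec\Delta^T_W$ and $\vec\Delta'_W$ with explicit relations.

We give a short, self-contained proof of their theorem
(Theorem \ref{thm:main}). Let $R=\C[x,y,z]/(f_W)$, let $\fm$ be its graded
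maximal ideal, and let $U=\operatorname{Spec}R\setminus\{\fm\}$. For a
$\C^\times$-equivariant coherent sheaf $F$ on $U$, put
$\Phi F=\RG(U,F)_{\ge1}$. The argument rests on the formula
\begin{equation}\label{eq:intro}
 \Hom_{\T_W}(M,\Phi F[n])\simeq\Ext^n_U(\widetilde M,F),
\end{equation}
which holds whenever $M$ lies in degrees $\ge1$ and its local cohomology
lies in degrees $\le1$. Both $\fm$ and the objects $\Phi E$ satisfy this
hypothesis. Since $\fm$ and $\Phi\cO$ have the same sheaf, $\fm$ contributes
one vertex and one arrow to the quiver, and the rest is computed on
$U/\C^\times\simeq\P^1$. Fullness is an induction on composition series.

\medskip
Here is how this relates to earlier work.

1. The proof in \cite{KST2} lists matrix factorizations for each of the
twenty-two weight systems, and finds the morphisms between them with the
help of Serre duality and Auslander--Reiten triangles. It also determines
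those triangles, which we neither need nor recover.

2. The closest work, and the shortest earlier route known to us, is that of
Lenzing and de la Pe\~na \cite{LP}; see also \cite{KMU,Le2}, and \cite{Ue}
for type ADE. It has four ingredients:
\begin{itemize}
\item the description of $R$ as the ring of automorphic forms of a weighted
projective line $\X$, from which $\coh\X$ is recovered \cite{Le1};
\item tilting theory on $\X$ \cite{GL};
\item Orlov's decomposition of $\T_W$ into $D^b(\coh\X)$ and one exceptional
object \cite[Theorem 2.5]{Or};
\item the determination of the projection of that object to $D^b(\coh\X)$.
\end{itemize}
None of these is invoked here. The first two give way to rounding down
divisors on $\P^1$. The last two give way to \eqref{eq:intro} and the
induction just mentioned, so that no admissible subcategory or projection
functor has to be constructed.

3. Our contribution is the direct argument; the objects in it are known.
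The functor $\Phi$, and the idea of comparing categories within a range of
degrees, are Orlov's, and Lemma \ref{lem:compare} adapts an argument from
\cite[Section 1.3]{Or}. The view of $\T_W$ as a one-point extension comes
from \cite{LP}. Without $\fm$, our first collection is the familiar one for
the squid algebra \cite{Ri}, and our second is that of
\cite[Proposition 3.9]{LP}; the passage between them is the tilt studied in
\cite{Pe}. The rounding of divisors goes back to \cite{Pi,De}, and the count
of stabilizers to \cite{OW,Sa}. We prove what we need of all of these.

\medskip
Section \ref{sec:cat} introduces the two categories to be compared. Section
\ref{sec:hom} establishes \eqref{eq:intro}, and section \ref{sec:gen} gives
generators of the singularity category. In section \ref{sec:main} we return
to weight systems and state the main theorem, together with a structure
theorem from which it follows. Both are proved in section \ref{sec:proof}.

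\section{Two categories attached to a graded surface}\label{sec:cat}

In sections \ref{sec:cat}--\ref{sec:gen}, $R=\bigoplus_{n\ge0}R_n$ is a
finitely generated normal domain of dimension two over $R_0=\C$, and the
degrees occurring in $R$ generate $\Z$. We assume that
\begin{equation}\label{eq:hyp}
 R \text{ is Gorenstein with canonical module } R(1),\qquad R_1=0 .
\end{equation}
Put $\fm=R_{\ge1}$ and $k=R/\fm$. Degree shifts are written
$M(n)_d=M_{n+d}$, translations are written $[n]$, and
$\Hom^*(M,N)=\bigoplus_n\Hom(M,N[n])$.

\subsection{The singularity category}\label{ssec:sing}

Let $\cD$ be the derived category of complexes of graded $R$-modules with
bounded, finitely generated cohomology, and let $\T$ be its quotient by the
perfect complexes. Since $R$ is Gorenstein, ${\mathbf R}\Hom_R(-,R)$ is a
duality of $\cD$ preserving perfect complexes. It therefore induces a
duality of $\T$.

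We say that a complex \emph{lies in degrees $\ge s$} (or $\le s$) if all its
cohomology modules do; this refers to the internal grading. If $N\in\cD$
lies in degrees $\ge s$, it has a free resolution whose terms are finite
sums of modules $R(-j)$ with $j\ge s$. Consequently, in the derived category
of all graded modules,
\begin{equation}\label{eq:deg}
 \Hom^*(N,Q)=0\quad\text{if $N\in\cD$ lies in degrees $\ge s$ and $Q$ in
 degrees $\le s-1$.}
\end{equation}

Graded local duality (see \cite[Section 3.6]{BH}, and
\cite[Chapter V]{Ha} for complexes) states that for $M\in\cD$
\begin{equation}\label{eq:ld}
 \Hom_\cD(M,R(-j)[n])\simeq\bigl(H^{2-n}_\fm(M)_{j+1}\bigr)^*.
\end{equation}
In particular $H^*_\fm(M)_{\ge1}$ is finite dimensional, and the only local
cohomology of $R$ is $H^2_\fm(R)$, with
$H^2_\fm(R)_n\simeq(R_{1-n})^*$.

\subsection{Sheaves on the punctured surface}

The surface $U=\operatorname{Spec}R\setminus\{\fm\}$ is smooth and carries
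an action of $\C^\times$. By a \emph{sheaf} we mean an equivariant
quasi-coherent sheaf on $U$, and $\Ext_U$ is taken in the category of these.
The exact functor $M\mapsto\widetilde M$ from graded modules to sheaves has
the right adjoint $\Gamma(U,-)$. Every coherent sheaf comes from a finitely
generated module, and there is an exact triangle
\begin{equation}\label{eq:lc}
 \RG_\fm(M)\to M\to\RG(U,\widetilde M)\to\RG_\fm(M)[1].
\end{equation}

The quotient $\pi:U\to C=\operatorname{Proj}R$ is an affine morphism to a
smooth projective curve, and its fibres are the orbits. The functor
$F\mapsto(\pi_*F)_0$ is exact, and
$\Ext^*_U(\cO,F)=H^*(U,F)_0=H^*(C,(\pi_*F)_0)$. In particular
$H^1(C,\cO_C)=H^2_\fm(R)_0=(R_1)^*=0$, so $C\simeq\P^1$.

Let $P_\lambda$ be the orbit over $\lambda\in\P^1$, and $\alpha_\lambda$ the
order of its stabilizer. Let $\lambda_1,\dots,\lambda_r$ be the points with
$\alpha_\lambda>1$, and write $P_i$ and $\alpha_i$ for their orbits and
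orders. For an invariant divisor $D=\sum n_\lambda P_\lambda$, put
$\fl D=\sum\fl{n_\lambda/\alpha_\lambda}\lambda$. The sheaf
$\cO(n)=\widetilde{R(n)}$ is isomorphic to $\cO(D)$, where $D$ is the
divisor of any nonzero homogeneous rational function of degree $n$.

\begin{lem}\label{lem:curve}
We have $\pi^*\lambda=\alpha_\lambda P_\lambda$ and
$(\pi_*\cO(D))_0=\cO_{\P^1}(\fl D)$. Hence
\begin{equation}\label{eq:floor}
 \Ext^*_U(\cO(D),\cO(D'))=H^*(\P^1,\cO_{\P^1}(\fl{D'-D})).
\end{equation}
Moreover $r\ge2$.
\end{lem}

\begin{proof}
The pairs $(\deg g,\operatorname{ord}_{P_\lambda}g)$, for nonzero
homogeneous rational functions $g$, form a subgroup of $\Z^2$ which maps
onto both factors. Its intersections with the two axes therefore have the
same index in those axes, namely its index in $\Z^2$. On the first axis we
get the degrees of the nonzero homogeneous rational functions on
$P_\lambda$, so the index is $\alpha_\lambda$. On the second we get the
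orders along $P_\lambda$ of rational functions on $\P^1$, so the index is
the multiplicity of $P_\lambda$ in $\pi^*\lambda$. This is the first claim.
The second follows, because a local section of $(\pi_*\cO(D))_0$ is a
rational function $g$ on $\P^1$ with
$\alpha_\lambda\operatorname{ord}_\lambda g+n_\lambda\ge0$.

Now let $\cO(1)\simeq\cO(D)$. Then
$H^1(\P^1,\cO_{\P^1}(\fl D))=H^2_\fm(R)_1=\C$, so $\deg\fl D=-2$. Choosing
$n>0$ with $R_n\ne0$, we get
$0\le\deg\fl{nD}\le n(\deg\fl D+r)=n(r-2)$.
\end{proof}

We write $L=\pi^*\cO_{\P^1}(1)$, and $\cO_{jP}=\cO/\cO(-jP)$ for an orbit
$P$ and $j\ge0$.

\section{Morphisms in the singularity category}\label{sec:hom}

\begin{lem}\label{lem:compare}
Let $M,N\in\cD$. If $\RG_\fm(M)$ lies in degrees $\le s$ and $N$ lies in
degrees $\ge s$, then $\Hom^*_\cD(M,N)\to\Hom^*_\T(M,N)$ is bijective.
\end{lem}

\begin{proof}
Resolve $N$ by a complex $G$ of sums of modules $R(-j)$, $j\ge s$. Let
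$G^{\ge-n}$ be the subcomplex of terms in cohomological degrees $\ge-n$, and
let $q_n:N\to G/G^{\ge-n}$ be the projection. By \eqref{eq:ld} we have
$\Hom^*_\cD(M,G^{\ge-n})=0$. So $q_n$ induces a bijection on
$\Hom_\cD(M,-)$.

Let $B\to N\xrightarrow{t}N'\to B[1]$ be a triangle with $B$ a bounded
complex of free modules. The map $B\to N$ is given by a chain map $B\to G$,
which lands in $G^{\ge-n}$ for large $n$. Hence $q_n=t't$ for some $t'$.

Any morphism $M\to N$ in $\T$ is a fraction $t^{-1}g$ with $t$ as above.
Write $t'g=q_ng_0$ with $g_0\in\Hom_\cD(M,N)$; then
$t^{-1}g=q_n^{-1}t'g=g_0$ in $\T$. If $g_0\in\Hom_\cD(M,N)$ vanishes in
$\T$, then $tg_0=0$ for some such $t$, so $q_ng_0=0$ and $g_0=0$. The same
applies to the translates of $N$.
\end{proof}

\begin{defn}
For a coherent sheaf $F$, put $\Phi F=\RG(U,F)_{\ge1}$.
\end{defn}

The functor $\Phi$ turns short exact sequences into exact triangles. For a
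finitely generated graded module $M$, truncating \eqref{eq:lc} gives a
triangle
\begin{equation}\label{eq:trunc}
 \RG_\fm(M)_{\ge1}\to M_{\ge1}\to\Phi\widetilde M\to\RG_\fm(M)_{\ge1}[1],
\end{equation}
whose first term has finite dimensional cohomology. Thus
$\Phi\widetilde M\in\cD$. For $M=R$ we obtain a morphism
$\iota:\fm\to\Phi\cO$.

\begin{thm}\label{thm:hom}
Let $E$ and $F$ be coherent sheaves.
\begin{enumerate}
\item[(i)] $\Phi$ induces an isomorphism
$\Ext^*_U(E,F)\simeq\Hom^*_\T(\Phi E,\Phi F)$.
\item[(ii)] $\iota$ induces an isomorphism
$\Hom^*_\T(\Phi\cO,\Phi F)\simeq\Hom^*_\T(\fm,\Phi F)$.
\item[(iii)] $\Hom^*_\T(\Phi F,\fm)=0$ and $\Hom^*_\T(\fm,\fm)=\C$.
\end{enumerate}
\end{thm}

\begin{proof}
The cone $Q$ of $\Phi F\to\RG(U,F)$ lies in degrees $\le0$, so its
cohomology is $\fm$-torsion. Hence $\widetilde{\Phi F}=F$. Since
$\RG_\fm\RG(U,F)=0$, we also have $\RG_\fm(\Phi F)=Q[-1]$, which lies in
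degrees $\le0$.

Suppose that $M\in\cD$ lies in degrees $\ge1$ and that $\RG_\fm(M)$ lies in
degrees $\le1$. By Lemma \ref{lem:compare}, by \eqref{eq:deg} and by
adjunction, in that order,
\[
 \Hom^*_\T(M,\Phi F)\simeq\Hom^*_\cD(M,\Phi F)
 \simeq\Hom^*(M,\RG(U,F))\simeq\Ext^*_U(\widetilde M,F).
\]
The map from the second space to the last is restriction to $U$. Taking
$M=\Phi E$ gives (i). We may also take $M=\fm$, whose local cohomology
modules are $k$ and $H^2_\fm(R)$. This gives (ii), because $\iota$ restricts
to the identity of $\cO$.

For (iii), note that $\fm\simeq k[-1]$ in $\T$. By Lemma \ref{lem:compare}
with $s=0$, we may compute $\Hom^*_\T(\Phi F,k)$ and $\Hom^*_\T(k,k)$ in
$\cD$. There $\Hom^*_\cD(\Phi F,k)$ and $\Hom^*_\cD(\fm,k)$ vanish by
\eqref{eq:deg}, and so $\Hom^*_\cD(k,k)=\Hom^*_\cD(R,k)=\C$.
\end{proof}

\section{A generation theorem}\label{sec:gen}

\begin{thm}\label{thm:gen}
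Let $\cC\subset\T$ be a strictly full triangulated subcategory containing
$\fm$, $\Phi\cO$, $\Phi L$, and $\Phi\cO_{jP_i}$ for $1\le i\le r$,
$1\le j<\alpha_i$. Then $\cC=\T$.
\end{thm}

\begin{proof}
Call a coherent sheaf $F$ \emph{good} if $\Phi F\in\cC$. If two terms of a
short exact sequence are good, so is the third.

\emph{Step 1: every coherent sheaf is good.}
Let $P$ be any orbit and $\alpha$ the order of its stabilizer. The sheaf
$\cO_{\alpha P}$ is the cokernel of an injection $\cO\to L$, so $\cO_{jP}$
is good for $0\le j\le\alpha$. Hence
$\cO(-jP)|_P=\ker(\cO_{(j+1)P}\to\cO_{jP})$ is good for $0\le j<\alpha$.
Every $\cO(D)|_P$ is isomorphic to one of these sheaves, since near $P$ the
divisor $D$ differs from some such $-jP$ by the divisor of a rational
function on $\P^1$. Starting from $\cO$, the sequences
\[
 0\to\cO(D-P)\to\cO(D)\to\cO(D)|_P\to0
\]
now show that every $\cO(D)$ is good. Finally, a finitely generated graded
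module has a finite filtration whose quotients are shifts of modules
$R/\mathfrak p$, with $\mathfrak p$ a homogeneous prime. The corresponding
sheaves are $\cO(n)$, $\cO(n)|_P$ and $0$, all of which are good.

\emph{Step 2: $k(n)\in\cC$ for all $n\in\Z$.}
We have $k\simeq\fm[1]\in\cC$. Apply \eqref{eq:trunc} to $M=R(n)$.

If $n\ge1$, the first term vanishes. So $R(n)_{\ge1}\in\cC$, and hence
$R(n)/R(n)_{\ge1}\in\cC$. This module has $k(n)$ as a composition factor
exactly once, and its other factors are among $k,k(1),\dots,k(n-1)$. By
induction $k(n)\in\cC$.

If $n\le0$, the second term is $\fm$ or a free module. So
$H^2_\fm(R(n))_{\ge1}\in\cC$. This module has $k(n-1)$ as a composition
factor exactly once, and its other factors are the $k(j)$ with $n\le j<0$.
By descending induction $k(n-1)\in\cC$.

\emph{Step 3.} By Step 2, $\cC$ contains all complexes with finite
dimensional cohomology. For a finitely generated graded module $M$, the
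cones of $M_{\ge1}\to M$ and $M_{\ge1}\to\Phi\widetilde M$ are of this kind.
So $M\in\cC$ by Step 1, and these modules generate $\T$.
\end{proof}

\section{The collections in $\T_W$ and their quivers}\label{sec:main}

\subsection{Weight systems and signatures}\label{ssec:w}

Let $W=(a_1,a_2,a_3;h)$ be a regular system of weights. A \emph{polynomial
of type $W$} is a weighted homogeneous polynomial $f_W$ of degree $h$ with
an isolated critical point at the origin; no further genericity is needed.
Put $R_W=\C[x,y,z]/(f_W)$. The homotopy category of graded matrix
factorizations of $f_W$ is equivalent, by taking cokernels, to the category
$\T$ of subsection \ref{ssec:sing} for $R=R_W$ \cite[Section 3]{Or}. As in
\cite{KST2}, where all degrees are multiplied by $2/h$, we write $\T_W$ for
either one.

The \emph{exponents} of $W$ are the powers of $T$ occurring, with
multiplicity, in the Laurent polynomial
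\[
 \chi_W(T)=T^{\varepsilon_W}\prod_{i=1}^3\frac{1-T^{h-a_i}}{1-T^{a_i}} .
\]
Thus $a_0$ is the constant term of $\chi_W$.

\begin{defn}[{\cite{Sa}}]
For $i<j$, let $m_{ij}$ be the number of monomials of degree $h$ in the
$i$-th and $j$-th variables. List each $a_i$ that does not divide $h$, and
$m_{ij}-1$ copies of $\gcd(a_i,a_j)$ for each $i<j$, omitting all entries
equal to $1$. The resulting multiset is the \emph{signature} $A_W$.
\end{defn}

\begin{prop}\label{prop:w}
If $\varepsilon_W=-1$ and $a_0=0$, then $R_W$ satisfies the assumptions of
section \ref{sec:cat}, and $A_W=(\alpha_1,\dots,\alpha_r)$.
\end{prop}

\begin{proof}
Write $f=f_W$. The ring $R_W$ is a graded hypersurface of dimension two with
an isolated singularity. Hence it is a normal Gorenstein domain, and its
canonical module is $R_W(-\varepsilon_W)=R_W(1)$. Since
$h-a_i\ge3$, the constant term of $\chi_W$ is the number of weights equal to
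$1$. So $(R_W)_1=0$.

For $d\ge2$, let $N_d$ be the number of $\alpha_i$ divisible by $d$. These
numbers determine the multiset $(\alpha_1,\dots,\alpha_r)$, so it suffices
to show that $A_W$ has $N_d$ entries divisible by $d$. Now $N_d$ counts the
orbits in $U$ on which every variable of weight not divisible by $d$
vanishes. If $d$ divides no weight, both counts are zero. Up to symmetry two
cases remain.

Suppose that $d$ divides only $a_1$. Then $N_d=1$ if $f(x,0,0)=0$, and
$N_d=0$ otherwise. If $a_1\nmid h$, then $f(x,0,0)=0$. Conversely, if
$f(x,0,0)=0$, then $f$ contains a monomial $x^ny$ or $x^nz$, because the
critical point is isolated. Then $d\nmid h$, so $a_1\nmid h$. The counts
agree.

Suppose that $d$ divides $a_1$ and $a_2$, and so not $a_3$. The polynomial
$g=f(x,y,0)$ is nonzero, since $f$ is irreducible and $h>a_3$. So $d\mid h$,
and $\partial f/\partial z$ vanishes on $z=0$ for reasons of degree. A
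multiple component of $g=0$ would thus consist of critical points of $f$,
so $g$ is squarefree. Put $e=\gcd(a_1,a_2)$, $X=x^{a_2/e}$ and
$Y=y^{a_1/e}$. The monomials of degree $h$ in $x,y$ are
$x^uy^vX^lY^{m_{12}-1-l}$, $0\le l<m_{12}$, where $u>0$ if and only if
$a_2\nmid h$, and $v>0$ if and only if $a_1\nmid h$. Hence $g$ is $x^uy^v$
times a binary form of degree $m_{12}-1$ in $X,Y$. Each linear factor of
this form cuts out one orbit. As $g$ is squarefree, $u,v\le1$ and
$N_d=u+v+m_{12}-1$. Again the counts agree.
\end{proof}

\subsection{The quivers $\vec\Delta^T_W$ and $\vec\Delta'_W$}

Both quivers have the vertices $v_0,v_1,\vb$ and $v_{i,j}$, where
$1\le i\le r$ and $2\le j\le\alpha_i$. Paths are composed like maps. Let
$\Lambda=(\lambda_1,\dots,\lambda_r)$ consist of distinct points
$\lambda_i=[u_{1,i}:u_{2,i}]$ of $\P^1$.

\begin{defn}[{\cite[Section 5.3]{KST2}}]
The quiver $\vec\Delta^T_W$ is the union over $i$ of the rows
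\[
 v_{i,\alpha_i}\to\cdots\to v_{i,2}\xrightarrow{\ \sigma_i\ }\vb
 \overset{\rho_1,\,\rho_2}{\rightrightarrows}v_1\to v_0 .
\]
The ideal $I_{W,\Lambda}$ is generated by the $r$ elements
$(u_{1,i}\rho_1+u_{2,i}\rho_2)\sigma_i$.

The quiver $\vec\Delta'_W$ is the union over $i$ of the rows
\[
 v_{i,\alpha_i}\to\cdots\to v_{i,2}\xrightarrow{\ \gamma_i\ }v_1\to v_0 ,
\]
together with arrows $\beta_i:\vb\to v_{i,2}$. The ideal $I'_{W,\Lambda}$ is
generated by the two elements $\sum_iu_{1,i}\gamma_i\beta_i$ and
$\sum_iu_{2,i}\gamma_i\beta_i$.
\end{defn}

\subsection{Statement of the main theorem}

A sequence $(E_1,\dots,E_l)$ is a \emph{strongly exceptional collection} if
$\Hom^*(E_i,E_j)$ is always concentrated in cohomological degree zero,
vanishes for $i>j$, and equals $\C$ for $i=j$. It is \emph{full} if no
proper strictly full triangulated subcategory contains it. Its
\emph{homomorphism algebra} is $\bigoplus_{i,j}\Hom(E_i,E_j)$.

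\begin{thm}[Kajiura--Saito--Takahashi]\label{thm:main}
Let $W$ be a regular system of weights with $\varepsilon_W=-1$ and $a_0=0$,
and let $f_W$ be any polynomial of type $W$. For a suitable tuple $\Lambda$
of $r$ distinct points of $\P^1$, each of the algebras
\[
 \C\vec\Delta^T_W/I_{W,\Lambda}\qquad\text{and}\qquad
 \C\vec\Delta'_W/I'_{W,\Lambda}
\]
is the homomorphism algebra of a full strongly exceptional collection in
$\T_W$.
\end{thm}

For $\Lambda$ we take the images of the orbits $P_1,\dots,P_r$. Choose a
basis $e_1,e_2$ of $H^0(\P^1,\cO_{\P^1}(1))=\Hom_U(\cO,L)$, and give a point
the coordinates $[u_1:u_2]$ if $u_1e_1+u_2e_2$ vanishes there. Trivialize
$\cO_{\P^1}(1)$ near $\lambda_i$ so that $e_1$ and $e_2$ take the values
$u_{2,i}$ and $-u_{1,i}$ at $\lambda_i$. This gives a surjection
$f_i:L\to\cO_{(\alpha_i-1)P_i}$. Let $p_i:\cO\to\cO_{(\alpha_i-1)P_i}$ be
the projection. We use the same letters for the images of these maps under
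$\Phi$. Put
\[
 V_0=\fm,\qquad V_1=\Phi\cO,\qquad \Vb=\Phi L,\qquad
 V_{i,j}=\Phi\cO_{(\alpha_i+1-j)P_i}\quad(2\le j\le\alpha_i).
\]
For each $i$ there is a row of morphisms
\begin{equation}\label{eq:row}
 V_0\xrightarrow{\ \iota\ }V_1\overset{e_1,\,e_2}{\rightrightarrows}\Vb
 \xrightarrow{\ f_i\ }V_{i,2}\to\cdots\to V_{i,\alpha_i},
\end{equation}
in which the unlabelled maps come from the projections. The main theorem
will follow from the structure of these rows.

\begin{thm}\label{thm:key}
Let $V$ and $V'$ be among the objects just defined.
\begin{enumerate}
\item[(i)] $\Hom^*_{\T_W}(V,V')=0$ unless $V'$ is $V$ or stands to the right
of $V$ in one of the rows \eqref{eq:row}.
\item[(ii)] In the remaining cases $\Hom^*_{\T_W}(V,V')$ is spanned by the
composites along the row (by the identity if $V'=V$). It has dimension two
if $V\in\{V_0,V_1\}$ and $V'=\Vb$, and dimension one otherwise.
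\item[(iii)] $f_ie_1=u_{2,i}\,p_i$ and $f_ie_2=-u_{1,i}\,p_i$.
\end{enumerate}
\end{thm}

\section{Proofs of Theorems \ref{thm:key} and \ref{thm:main}}
\label{sec:proof}

By Proposition \ref{prop:w}, sections \ref{sec:cat}--\ref{sec:gen} apply to
$R=R_W$. We drop the subscript $\T_W$ from $\Hom$.

\subsection{Proof of Theorem \ref{thm:key}}

A function on $\P^1$ vanishing at $\lambda_i$ vanishes to order at least
$\alpha_i$ along $P_i$. This gives (iii). By Theorem \ref{thm:hom}, it
suffices to check (i) and (ii) for the sheaves $\cO$, $L$ and $\cO_{jP_i}$,
$1\le j<\alpha_i$.

From \eqref{eq:floor} we read off
\[
 \Ext^*_U(\cO,\cO)=\Ext^*_U(L,L)=\C,\quad
 \Ext^*_U(\cO,L)=\C e_1\oplus\C e_2,\quad \Ext^*_U(L,\cO)=0 .
\]
Sheaves supported on different orbits have no $\Ext$ between them. So fix
$P=P_i$, and let $1\le j<\alpha_i$ and $0\le l<\alpha_i$. We shall use the
sequence
\begin{equation}\label{eq:res}
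 0\to\cO(-lP)\to\cO\to\cO_{lP}\to0 .
\end{equation}

Adding $lP$ to a divisor pulled back from $\P^1$ does not change its
round-down. Hence the first map in \eqref{eq:res} induces a bijection on
$\Ext^*_U(-,\cO)$ and on $\Ext^*_U(-,L)$, and so
$\Ext^*_U(\cO_{lP},\cO)=\Ext^*_U(\cO_{lP},L)=0$.

By Lemma \ref{lem:curve}, $\Ext^*_U(\cO(-lP),\cO_{jP})$ is the cohomology of
\[
 \cO_{\P^1}(\fl{lP})\big/\cO_{\P^1}(\fl{(l-j)P}).
\]
This sheaf is zero if $l\ge j$. If $l<j$ it is a skyscraper of length one,
and the $\Ext$ space is spanned by the nonzero composite
$\cO(-lP)\to\cO\to\cO_{jP}$. Taking $l=0$, we see that
$\Ext^*_U(\cO,\cO_{jP})$ is spanned by the projection. Since $L$ is trivial
near $P$, the space $\Ext^*_U(L,\cO_{jP})$ is likewise spanned by $f_i$
followed by the projection. Finally, \eqref{eq:res} shows that
$\Ext^*_U(\cO_{lP},\cO_{jP})$ vanishes for $l<j$ and is spanned by the
projection for $l\ge j$. Together with (iii), this proves (i) and (ii).
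\qed

\subsection{Proof of Theorem \ref{thm:main}}

The duality of subsection \ref{ssec:sing} carries a full strongly
exceptional collection to another one, in reverse order and with the
opposite homomorphism algebra. It is therefore enough to realize the
opposites of the two algebras.

\medskip\noindent
\textbf{The quiver $\vec\Delta^T_W$.}
Order the objects as $V_0,V_1,\Vb$, followed by the $V_{i,j}$ in
lexicographic order. They form a strongly exceptional collection by Theorem
\ref{thm:key}, and it is full by Theorem \ref{thm:gen}. The rows
\eqref{eq:row} form the opposite of $\vec\Delta^T_W$, and
$f_i(u_{1,i}e_1+u_{2,i}e_2)=0$ by (iii). By (ii) we obtain a surjection from
the opposite of $\C\vec\Delta^T_W/I_{W,\Lambda}$ onto the homomorphism
algebra.

In the opposite quiver there is at most one path between two vertices,
except that there are two from $v_0$ or $v_1$ to $\vb$ or $v_{i,j}$. The two
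paths to $v_{i,j}$ are subject to the $i$-th relation. So the dimensions are
those in (ii), and the surjection is an isomorphism.

\medskip\noindent
\textbf{The quiver $\vec\Delta'_W$.}
Put $S=\bigoplus_iV_{i,2}$, and define $Z$ by an exact triangle
\begin{equation}\label{eq:cone}
 \Vb\xrightarrow{(f_i)}S\xrightarrow{(g_i)}Z\to\Vb[1].
\end{equation}
Remove $\Vb$ from the first collection and append $Z$. The new sequence
still generates $\T_W$. We compute the morphisms involving $Z$ from
\eqref{eq:cone} and Theorem \ref{thm:key}.

\emph{Morphisms from $Z$.}
The spaces $\Hom^*(\Vb,V)$ and $\Hom^*(S,V)$ vanish for $V=V_0,V_1$, and the
map $\Hom^*(S,V_{i,j})\to\Hom^*(\Vb,V_{i,j})$ is bijective. Hence
$\Hom^*(Z,V)=0$ for $V=V_0,V_1,V_{i,j}$. As $\Hom^*(Z,S)=0$ and
$\Hom^*(S,\Vb)=0$, we also get
\[
 \Hom^*(Z,Z)\simeq\Hom^*(Z,\Vb[1])\simeq\Hom^*(\Vb[1],\Vb[1])=\C .
\]

\emph{Morphisms to $Z$.}
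Since $\Hom^*(V_{i,j},\Vb)=0$, we have
$\Hom^*(V_{i,j},Z)\simeq\Hom^*(V_{i,j},S)$. This is $\C g_i$ for $j=2$ and
zero for $j>2$. Next, by (iii), the map
\[
 \Hom^*(V_1,\Vb)=\C e_1\oplus\C e_2\longrightarrow
 \Hom^*(V_1,S)=\bigoplus_i\C p_i
\]
sends $e_1$ to $\sum_iu_{2,i}p_i$ and $e_2$ to $-\sum_iu_{1,i}p_i$. It is
injective, because $r\ge2$ and the $\lambda_i$ are distinct. So
$\Hom^*(V_1,Z)$ is its cokernel: it is spanned by the $g_ip_i$, subject to
exactly the relations
\[
 \sum_iu_{1,i}\,g_ip_i=0,\qquad\sum_iu_{2,i}\,g_ip_i=0 .
\]
Finally, $\iota$ induces $\Hom^*(V_1,Z)\simeq\Hom^*(V_0,Z)$, by Theorem
\ref{thm:hom}\,(ii) and the five lemma.

The new sequence is thus a full strongly exceptional collection. Its
homomorphism algebra is generated by $\iota$, the $p_i$, the $g_i$ and the
maps $V_{i,j}\to V_{i,j+1}$, and these form the opposite of $\vec\Delta'_W$,
with $Z$ at the vertex $\vb$. In that quiver there is at most one path
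between two vertices, except from $v_0$ or $v_1$ to $\vb$. Each single path
gives a nonzero morphism, and in the two exceptional cases the relations are
the ones just found. The algebra is therefore the opposite of
$\C\vec\Delta'_W/I'_{W,\Lambda}$.
\qed

\begin{rem}
The polynomial $f_W$ entered the proof only through Proposition
\ref{prop:w}. The same two collections therefore exist in $\T$ for every
ring $R$ as in section \ref{sec:cat}, hypersurface or not, with the orders
of the stabilizers in place of $A_W$.
\end{rem}

\end{document}
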